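\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\KK{{\mathbb K}}
\def\Of{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Categorical quotients]{Arbitrary algebraic group actions\\ and constructible quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the algebraic group actions that have a categorical quotient among constructible spaces, assuming neither factoriality nor normality, in any characteristic. If non-separated spaces are admitted, the quotient is always a prevariety and the obstruction to existence is topological. If only constructible subsets of separated varieties are admitted, the obstruction is a local failure of finite generation. This extends, and in the non-separated case corrects, a theorem of Arzhantsev, Celik and Hausen.
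\end{abstract}

\maketitle

\section{Introduction}

Let an algebraic group $G$ act on an irreducible prevariety $X$ over an algebraically closed field $\KK$ of any characteristic. An invariant morphism $\pi\colon X\to Y$ to an object of a given category is a \emph{categorical quotient} if each invariant morphism from $X$ to an object of that category factors through $\pi$ in exactly one way. A'Campo-Neuen and Hausen~\cite{ACHa} showed that such a quotient can fail to exist among varieties, among prevarieties, or both. One cause is that images of morphisms are merely constructible, and two larger categories have been proposed as a remedy. Bia\l ynicki-Birula~\cite{BB} uses \emph{dc-subsets}, the dense constructible subsets of separated varieties; see also Celik~\cite{Ce}. Arzhantsev, Celik and Hausen~\cite{ACH} use \emph{constructible spaces}, which are glued from constructible subsets of affine varieties and include all prevarieties.

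The main result of~\cite{ACH} concerns \emph{factorial} actions on a normal variety, those for which each invariant hypersurface is the zero set of an invariant function. Take a finitely generated normal subalgebra $A\subseteq\Gamma(X,\Of)^G$ with quotient field $\KK(X)^G$, and let $Y$ be the image of $X$ in $\Spec A$. Then \cite[Theorem~1.1]{ACH} asserts that $X\to Y$ is a categorical quotient among constructible spaces precisely when $\Gamma(Y,\Of)=\Gamma(X,\Of)^G$. This is true for dc-subsets. For non-separated targets, however, the local factorizations in the proof need not glue, and the assertion fails; see Example~\ref{ex:matrices}. We treat arbitrary actions in both categories, beginning with constructible spaces.

A morphism is \emph{submersive} if it is surjective and its target has the quotient topology. A nonempty invariant subset of $X$ is \emph{$G$-connected} if it is not the disjoint union of two nonempty invariant relatively closed subsets. The maximal $G$-connected subsets of an invariant set are its \emph{$G$-components}. For connected $G$, these are the usual notions. We call an invariant morphism $\pi$ \emph{weakly separating} if every invariant morphism from $X$ to a prevariety is locally constant on the fibers of $\pi$. Such morphisms always exist, by Proposition~\ref{prop:test}.

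\begin{theorem}\label{thm:char}
Let $G$ act on an irreducible prevariety $X$. For an invariant morphism $\pi\colon X\to Y$ to a constructible space, the following are equivalent.
\begin{enumerate}
\item $\pi$ is a categorical quotient among constructible spaces.
\item $Y$ is a prevariety and $\pi$ is a categorical quotient among prevarieties.
\item $\pi$ is weakly separating and submersive, its fibers are $G$-connected, and $\Of_Y=(\pi_*\Of_X)^G$.
\end{enumerate}
\end{theorem}

Thus constructible spaces supply no quotients beyond those that prevarieties already supply. For factorial actions, the criterion becomes purely topological.

\begin{corollary}\label{cor:fact}
For a factorial action on a normal variety $X$, let $A$ and $Y\subseteq\Spec A$ be as above. Then $\pi\colon X\to Y$ is a categorical quotient among constructible spaces if and only if it is submersive with $G$-connected fibers. In this case $Y$ is open in $\Spec A$, we have $\Gamma(Y,\Of)=\Gamma(X,\Of)^G$, and $\pi^{-1}(V)\to V$ is a categorical quotient for every nonempty open $V\subseteq Y$.
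\end{corollary}

We turn to existence. For normal $X$, a \emph{test morphism} is a dominant weakly separating morphism $X\to Y'$ to a normal prevariety such that $\KK(Y')$ is algebraically closed in $\KK(X)^G$. There always is one, and any one of them decides the question. No finite generation hypothesis appears.

\begin{theorem}\label{thm:exist}
For an action of $G$ on an irreducible prevariety $X$, the following are equivalent.
\begin{enumerate}
\item There is a categorical quotient among constructible spaces, or equivalently among prevarieties.
\item Some weakly separating morphism is submersive with $G$-connected fibers.
\end{enumerate}
If $X$ is normal and $\pi\colon X\to Y'$ is any test morphism, they are also equivalent to:
\begin{enumerate}
\item[(iii)] For every irreducible closed $C\subseteq Y'$ and general $y\in C$, the inclusion $\pi^{-1}(y)\subseteq\pi^{-1}(C)$ induces a bijection between the sets of $G$-components.
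\end{enumerate}
\end{theorem}

For dc-subsets, the answer is algebraic instead. A \emph{model} is a dominant invariant morphism $\pi\colon X\to Y$ to a separated variety. It is \emph{almost surjective} if, for the induced map $X^\nu\to Y^\nu$ of normalizations, the complement of the image has codimension at least two. For $x\in X$, let
$$
R_x\ :=\ \bigcup_\pi\ \pi^*\Of_{Y,\pi(x)}\ \subseteq\ \Of_{X,x},
$$
where $\pi$ runs through the models. For a factorial action, $R_x$ is the localization of $\Gamma(X,\Of)^G$ at the ideal of invariants vanishing at $x$.

\begin{theorem}\label{thm:dc}
For an action of $G$ on an irreducible prevariety $X$, the following are equivalent.
\begin{enumerate}
\item There is a categorical quotient among dc-subsets.
\item Every $R_x$ is a localization of a finitely generated $\KK$-algebra.
\item Every model factors through an almost surjective model.
\end{enumerate}
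Moreover, a model $\pi\colon X\to Y$ gives such a quotient $X\to\pi(X)$ if and only if $\pi^*\Of_{Y,\pi(x)}=R_x$ for all $x\in X$.
\end{theorem}

The main point is that finiteness at each point separately yields one model that works at all points.

Several ideas come from earlier work. The inverse system of invariant morphisms is studied in~\cite{BB}. Weakly separating morphisms are a variant of the separating subalgebras of Derksen and Kemper~\cite{DK}. Lifting of curves, as a sufficient condition for factorization, appears in~\cite[Section~1]{ACHa}. Zariski's Main Theorem is used to rule out quotients in~\cite{ACHa} and~\cite{ACH}. Bounding birational modifications by the rank of a N\'eron--Severi group follows W\l odarczyk~\cite{Wl} and Benoist~\cite{Be}, who studied maximal quasiprojective open subsets.

Section~\ref{sec:constr} proves Theorem~\ref{thm:char} and its corollary. Theorems~\ref{thm:exist} and~\ref{thm:dc} are proved in Sections~\ref{sec:exist} and~\ref{sec:dc}. Section~\ref{sec:ex} contains examples, including the case left open in~\cite[Example~4.6]{ACH}.

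\section{Quotients in the category of constructible spaces}\label{sec:constr}

We first fix the terminology. Prevarieties are reduced and of finite type, varieties are separated, and points are closed points. A constructible subset $Y$ of a prevariety $P$ carries the subspace topology and the sheaf of functions that locally extend to $P$. If $Y$ is dense, then $\Of_{Y,y}=\Of_{P,y}$. A constructible space is a space with functions having a finite open cover by constructible subsets of affine varieties. Morphisms are those of spaces with functions. They extend locally to the ambient varieties, so images of constructible sets are constructible.

Three standard facts will be used. First, if $S$ is constructible in an affine variety and $y\in\overline S\setminus S$, then some irreducible closed curve through $y$ has almost all its points in $S$. The second is Zariski's Main Theorem~\cite[Tag~03GW]{St}: for a separated morphism $\rho\colon Y_2\to Y_1$ of prevarieties, the quasi-finite locus of $\rho$ embeds as an open subset into the relative spectrum of the integral closure of $\Of_{Y_1}$ in $\rho_*\Of_{Y_2}$.

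Third, let $\pi\colon X\to Y$ be a dominant invariant morphism to a prevariety. The algebra $\cA_\pi:=(\pi_*\Of_X)^G$ is quasicoherent, so it is the union of its quasicoherent subalgebras $\cB$ of finite type. Each $\cB$ gives a dominant invariant morphism $\pi_\cB\colon X\to\Spec\cB$. The integral closure $\cC_\pi$ of $\Of_Y$ in $\cA_\pi$ is coherent, because the algebraic closure of $\KK(Y)$ in $\KK(X)$ is finite over $\KK(Y)$.

For a closed subset $C$ of a constructible space $Y$, let $Y(C,n)$ be obtained by gluing $n$ copies of $Y$ along $Y\setminus C$. Suppose that $\pi\colon X\to Y$ is invariant and that $\pi^{-1}(C)$ is the disjoint union of closed invariant sets $F_1,\dots,F_n$. Sending $X\setminus\bigcup_{j\ne i}F_j$ to the $i$-th copy of $Y$ defines an invariant lift $X\to Y(C,n)$.

\begin{lemma}\label{lem:curves}
Let $\pi\colon X\to Y$ be an invariant morphism to a constructible space. If points and irreducible closed curves of $Y$ have $G$-connected preimages, then $\pi$ is submersive.
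\end{lemma}

\begin{proof}
The fibers are nonempty, so $\pi$ is surjective. Let $S\subseteq Y$ have closed preimage; then $S$ is constructible. If $S$ is not closed, there is an irreducible closed curve $C\subseteq Y$ with $C\setminus S$ finite and nonempty. Then $\pi^{-1}(C)$ is the disjoint union of the nonempty closed invariant sets $\pi^{-1}(C\cap S)$ and $\pi^{-1}(C\setminus S)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\pi\colon X\to Y$ be a categorical quotient among constructible spaces or among prevarieties. Then $\pi^{-1}(C)$ is $G$-connected for every irreducible closed $C\subseteq Y$. In particular, $\pi$ is submersive.
\end{lemma}

\begin{proof}
If $y\notin\pi(X)$, the two inclusions $Y\to Y(\{y\},2)$ have the same composition with $\pi$, which violates uniqueness. So $\pi$ is surjective. If $\pi^{-1}(C)$ splits into two nonempty closed invariant sets, write the associated lift $X\to Y(C,2)$ as $\psi\circ\pi$. Then the connected set $\psi(C)$ lies in the union of the two disjoint closed copies of $C$ and meets both. This is impossible. The last claim follows from Lemma~\ref{lem:curves}.
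\end{proof}

The next statement is the key to Theorems~\ref{thm:char} and~\ref{thm:exist}. It involves no group action.

\begin{proposition}\label{prop:open}
Let $\pi\colon X\to Y$ be a submersive morphism from an irreducible prevariety to a constructible space. Then $Y$ is a prevariety. If $Y$ is a dense constructible subspace of a prevariety $P$, it is open in $P$.
\end{proposition}

\begin{proof}
Both claims are local, so let $Y$ be dense in an irreducible affine variety $P$. Suppose that $Y$ is not open. Then there are $y\in Y$ and an irreducible closed curve $B\subseteq P$ through $y$ with $B\cap Y$ finite. We perturb $B$ to a curve whose preimage is closed although the curve itself is not.

Since $Y$ is dense, $\dim P\ge2$. There is an irreducible closed surface $S\supseteq B$ meeting the interior of $Y$. Indeed, if $\dim P>2$, choose a nonzero function that vanishes on $B$ but on no prime divisor disjoint from the interior of $Y$, pass to a component of its zero set containing $B$, and repeat. Let $\nu\colon\tilde S\to S$ be the normalization and put $\tilde Y:=\nu^{-1}(Y)$. Choose an irreducible curve $\tilde B\subseteq\tilde S$ mapping onto $B$ and a point $\tilde y\in\tilde B$ over $y$.

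As $\tilde S$ is normal and affine, there is a rational function $h$ on it with pole divisor $\tilde B$. There is also $g\in\Gamma(\tilde S,\Of)$ that is not identically zero on $\tilde B$ and vanishes on
$$
\nu^{-1}(y)\ \cup\ (\tilde B\cap\tilde Y)\ \cup\ \bigl(\tilde S\setminus(\tilde Y\cup\tilde B)\bigr),
$$
because the closure of this set does not contain $\tilde B$.

Put $\tilde X:=X\times_P\tilde S$, with projection $q\colon\tilde X\to\tilde S$. The image of $q$ is $\tilde Y$, so $g$ vanishes on $q^{-1}(\tilde B)$. Let $b_1,\dots,b_r$ generate the ideal of $\tilde B$. For some $m$, we have $g^m=\sum a_ib_i$ locally on $\tilde X$, with regular functions $a_i$. Define
$$
u:=g^{m+1}h,\qquad C:=\{p\in\tilde S\setminus\tilde B;\ u(p)=1\}.
$$
Since $g$ has no zero on $C$, we have $\nu(C)\subseteq Y\setminus\{y\}$. Away from $q^{-1}(\tilde B)$, the pullback of $u$ is locally $g\sum a_i(b_ih)$. The functions $b_ih$ are regular on $\tilde S$, so this expression is regular along $q^{-1}(\tilde B)$ and vanishes there. Hence $q^{-1}(C)$ is closed. Its image under the finite map $\tilde X\to X$ is $\pi^{-1}(\nu(C))$. As $\pi$ is submersive, $\nu(C)$ is closed in $Y$. Therefore $\tilde y\notin\overline C$.

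It follows that $s:=1-u$ has divisor $-\tilde B$ near $\tilde y$. So $1/s$ and $h/s$ are regular at $\tilde y$, and $1/s$ vanishes there. Evaluating $1=1/s-g^{m+1}h/s$ at $\tilde y$ gives $1=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:const}
If $\pi$ is weakly separating with $G$-connected fibers, then every invariant morphism $\varphi\colon X\to Z$ to a constructible space is constant on the fibers of $\pi$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is dominant, so that $Z$ is irreducible. Cover $Z$ by finitely many open sets $Z_i$, each dense in an affine variety $P_i$. All $P_i$ have the same function field. Glue them to a prevariety $P$ by identifying the points that have the same local ring in this field. The inclusions $Z_i\subseteq P_i$ then define a locally injective morphism $Z\to P$. Its composition with $\varphi$ is locally constant on the fibers of $\pi$, and hence so is $\varphi$. Invariance and $G$-connectedness give the claim.
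\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Lemma~\ref{lem:double} and Proposition~\ref{prop:open} give ``(i)$\Rightarrow$(ii)''.

Assume (ii). Then $\pi$ is clearly weakly separating, and Lemma~\ref{lem:double} gives the topological conditions in (iii). For $\cB\subseteq\cA_\pi$ of finite type, the universal property yields $\pi_\cB=\sigma\circ\pi$ with a section $\sigma$ of $\Spec\cB\to Y$. Thus every local section of $\cB$ is a pullback from $Y$, and $\cA_\pi=\Of_Y$.

Assume (iii), and let $\varphi\colon X\to Z$ be an invariant morphism to a constructible space. By Lemma~\ref{lem:const}, $\varphi=\psi\circ\pi$ for a unique map $\psi$. It is continuous because $\pi$ is submersive. It is a morphism because $\Of_Y=(\pi_*\Of_X)^G$.
\end{proof}

\begin{lemma}\label{lem:fact}
Consider a factorial action on a normal variety $X$.
\begin{enumerate}
\item Every $h\in\KK(X)^G$ that is regular at $x$ has the form $a/f$ with $a,f\in\Gamma(X,\Of)^G$ and $f(x)\ne0$.
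\item Let $U\subseteq X$ be open and invariant, and let $F\subseteq U$ be a set on which all elements of $\Gamma(X,\Of)^G$ are constant. Then every invariant morphism $\varphi$ from $U$ to a prevariety is locally constant on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take for $f$ a high power of an invariant function whose zero set is the pole set of $h$. For (ii), let $Z_1$ be an affine neighbourhood of $\varphi(x)$, where $x\in F$. Applying (i) to the pullbacks of coordinates on $Z_1$ shows that $\varphi$ is constant on $F\cap\varphi^{-1}(Z_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fact}]
The conditions are necessary by Theorem~\ref{thm:char}. If they hold, $Y$ is open in $\Spec A$ by Proposition~\ref{prop:open}, and hence normal. Let $V\subseteq Y$ be nonempty and open. An invariant function $h$ on $\pi^{-1}(V)$ lies in $\KK(X)^G=\KK(Y)$. If it had a pole divisor in $V$, then $1/h$ would be regular and zero at some point of $V$. This is impossible, since $h$ is regular at a preimage of that point. So $\Of_Y=\cA_\pi$. By Lemma~\ref{lem:fact}~(ii), $\pi^{-1}(V)\to V$ is weakly separating, and Theorem~\ref{thm:char} applies to it.
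\end{proof}

\section{Existence of quotients}\label{sec:exist}

The aim of this section is Theorem~\ref{thm:exist}. We start by providing test morphisms. Recall that a subalgebra of $\Gamma(X,\Of)^G$ is \emph{separating} if it distinguishes the same pairs of points as $\Gamma(X,\Of)^G$ does.

\begin{proposition}\label{prop:test}
Every action has a weakly separating morphism to a prevariety. If $X$ is normal, it has a test morphism. For a factorial action, $X\to\Spec A$ is a test morphism whenever $A$ is a finitely generated normal separating subalgebra with quotient field $\KK(X)^G$.
\end{proposition}

\begin{proof}
For an invariant morphism $\pi\colon X\to Y$ to a prevariety, $E_\pi:=X\times_YX$ is locally closed in $X\times X$. Choose $\pi$ such that the closure of $E_\pi$ is minimal, and let $\varphi$ be another such morphism. Then $E_{(\pi,\varphi)}=E_\pi\cap E_\varphi$ is locally closed with the same closure, so it is open in $E_\pi$. Thus $\varphi$ is locally constant on the fibers of $\pi$.

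We may take $\pi$ dominant. If $X$ is normal, $\pi$ lifts to the normalization of $Y$ in the algebraic closure of $\KK(Y)$ in $\KK(X)^G$, and this lift is a test morphism. The last assertion follows from Lemma~\ref{lem:fact}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Theorem~\ref{thm:char} gives ``(i)$\Rightarrow$(ii)''.

For ``(ii)$\Rightarrow$(i)'', let $\pi\colon X\to Y$ be as in (ii). By Proposition~\ref{prop:open}, $Y$ is a prevariety. Write $\cC:=\cC_\pi$. For $\cB$ of finite type with $\cC\subseteq\cB\subseteq\cA_\pi$, put $Y_\cB:=\pi_\cB(X)$. By Lemma~\ref{lem:const}, $Y_\cB\to Y$ is bijective. Since $\pi$ is submersive, this map is a homeomorphism and $X\to Y_\cB$ is submersive. By Proposition~\ref{prop:open}, $Y_\cB$ is open in $\Spec\cB$. Hence $\Spec\cB\to Y$ is quasi-finite at all points of $Y_\cB$, and Zariski's Main Theorem shows that $Y_\cB\to Y_\cC$ is an isomorphism. As $\cB$ was arbitrary, every local section of $\cA_\pi$ is regular on the corresponding open subset of $Y_\cC$. So $X\to Y_\cC$ satisfies Theorem~\ref{thm:char}~(iii).

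Now let $X$ be normal and $\pi\colon X\to Y'$ a test morphism. We use the following observation. Let $\rho\colon Z\to Y'$ be a local isomorphism of prevarieties and $C\subseteq Y'$ irreducible and closed. Then $\rho^{-1}(C)$ is locally irreducible, so its connected components are irreducible. Each of them maps bijectively over a dense open subset of $C$.

For ``(i)$\Rightarrow$(iii)'', let $p\colon X\to Y$ be the quotient and write $\pi=\rho\circ p$. The surjection $p$ takes only finitely many values on each fiber of $\pi$, so $\rho$ has finite fibers. Hence $\KK(Y)\subseteq\KK(X)^G$ is algebraic over $\KK(Y')$, and $\rho$ is birational. Zariski's Main Theorem, applied to the affine charts of $Y$, shows that $\rho$ is a local isomorphism. Let $C_1,\dots,C_n$ be the connected components of $\rho^{-1}(C)$. A general $y\in C$ has exactly one preimage $y_i$ in each $C_i$. By Lemma~\ref{lem:double}, the $G$-components of $\pi^{-1}(C)$ are the sets $p^{-1}(C_i)$, and those of $\pi^{-1}(y)$ are the sets $p^{-1}(y_i)$.

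Finally, we prove ``(iii)$\Rightarrow$(ii)''. For each irreducible closed $C$, choose a dense open subset $C^\circ\subseteq C$ of points satisfying (iii). By noetherian induction, finitely many sets $C_j^\circ$ cover $Y'$. Whenever $\pi^{-1}(C_j)$ is nonempty, its decomposition into $G$-components defines a lift $X\to Y'(C_j,n_j)$. Let $Z$ be the fiber product of these spaces over $Y'$. We obtain a local isomorphism $\rho\colon Z\to Y'$ and an invariant lift $\varphi\colon X\to Z$.

A nonempty fiber of $\varphi$ is open, closed and invariant in a fiber $\pi^{-1}(y)$. If $y\in C_j^\circ$, it lies in a single $G$-component of $\pi^{-1}(C_j)$, so by (iii) it is a $G$-component of $\pi^{-1}(y)$. Thus $\varphi\colon X\to Y:=\varphi(X)$ is weakly separating with $G$-connected fibers.

Let $B\subseteq Y$ be an irreducible closed curve and $C$ the closure of $\rho(B)$. The closure of $B$ in $Z$ is a connected component of $\rho^{-1}(C)$. So $\varphi^{-1}(B)$ is a union of $G$-components of $\pi^{-1}(C)$. For general $y\in C$, each of these meets $\pi^{-1}(y)$, while $\varphi^{-1}(B)\cap\pi^{-1}(y)$ is a single fiber of $\varphi$. Hence there is only one of them. By Lemma~\ref{lem:curves}, $X\to Y$ is submersive.
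\end{proof}

\section{Quotients in the category of dc-subsets}\label{sec:dc}

We now prove Theorem~\ref{thm:dc}. For models $\pi_i\colon X\to Y_i$, write $\pi_2\ge\pi_1$ if $\pi_1=\rho\circ\pi_2$ for a morphism $\rho$. Taking closures of images in products shows that the models form a directed system. We regard their local rings and function fields as subrings of $\KK(X)$. The union $L$ of the function fields is finitely generated, so it is the function field of every sufficiently large model. From now on, we consider only such models, and we put $d:=\operatorname{trdeg}_\KK L$.

The morphisms $\pi_\cB$ are models. Hence the sections of $\cA_\pi$ lie in $L$, and the stalk of $\cA_\pi$ at $\pi(x)$ lies in $R_x$. We call $\pi$ \emph{admissible} if $\cC_\pi=\Of_Y$. Replacing $Y$ by $\Spec\cC_\pi$ makes a model admissible without changing $Y^\nu$.

Call a prime divisor of $Y^\nu$ \emph{missed} if the image of $X^\nu$ meets it in a non-dense subset. There are finitely many missed divisors. Let $\Omega_\pi\subseteq X$ be the open set of all $x$ such that $\pi(x)$ lies in the image of none of them.

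\begin{lemma}\label{lem:missed}
If $\Of_{Y,\pi(x)}=R_x$, then $x\in\Omega_\pi$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\cA_\pi$ and $\Of_Y$ have the same stalk at $y:=\pi(x)$. We use only this, so we may assume that $Y$ is affine. Suppose that a missed divisor $E$ contains a point over $y$. Choose $h\in L$ with pole divisor $E$ on $Y^\nu$. Choose $g\in\Gamma(Y^\nu,\Of)$ that vanishes at all points of $E$ in the image of $X^\nu$, but not on all of $E$. For large $m$, the function $u:=g^mh$ is regular on $X^\nu$. It still has a pole along $E$.

Take $0\ne f\in\Gamma(Y,\Of)$ with $u\in\Gamma(Y,\Of)_f$, and let $\nu\colon X^\nu\to X$ be the normalization. The classes of the powers $u^n$ in $\nu_*\Of_{X^\nu}/\Of_X$ lie in the $f$-power torsion subsheaf. This subsheaf is coherent, so it is killed by a single power $f^k$. Thus $f^ku^n\in\Gamma(X,\Of)^G\subseteq\Of_{Y,y}$ for all $n$. But $f^ku^n$ has a pole along $E$ for large $n$, a contradiction.
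\end{proof}

The following uniformity statement holds for every action.

\begin{proposition}\label{prop:unif}
There is a model $\pi_0$ such that $\Of_{Y_1,\pi_1(x)}=\Of_{Y_2,\pi_2(x)}$ for all admissible models $\pi_2\ge\pi_1\ge\pi_0$ and all $x\in\Omega_{\pi_1}\cap\Omega_{\pi_2}$.
\end{proposition}

We identify a prime divisor on a normal variety with its valuation. It \emph{appears} on another normal variety with the same function field if its valuation is that of a prime divisor there.

\begin{lemma}\label{lem:pure}
Let $\tau\colon T'\to T$ be a birational morphism of normal affine varieties. Let $W$ be a smooth projective variety with the same function field, on which all prime divisors of $T$ appear. Let $\Delta$ be a numerically trivial divisor on $W$, and suppose that the part $P$ of $\Delta$ that appears on $T$ is effective. Then $\tau^{-1}(\Supp P)$ is empty or of pure codimension one.
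\end{lemma}

\begin{proof}
We need a case of the negativity lemma~\cite[Lemma~3.39]{KM}, and we include a proof valid in all characteristics. Let $\mu\colon M\to S$ be a projective birational morphism of normal varieties. Let $B$ be a Cartier divisor on $M$ of degree zero on all contracted curves, with $\mu_*B\ge0$. We claim that
\begin{equation}\tag{$*$}
B\ge0,\qquad \Supp B=\mu^{-1}(\Supp\mu_*B).
\end{equation}
We may assume that $S$ is affine. Choose a $\mu$-ample divisor $H$ with $\mu_*H\le0$. Relative ampleness is a numerical property on the fibers~\cite{Kl}, so for every $n\ge0$, some multiple $k(H-nB)$ is globally generated. Its sections $s$ satisfy $\dv(s)\ge k(nB-H)$. They are therefore regular on $S$, and hence on $M$. At any prime divisor $E\subseteq M$, some section attains equality. So the coefficients at $E$ satisfy $nB_E\ge H_E$ for all $n$, which gives $B\ge0$.

Applying this to $-B$ over $S\setminus\Supp\mu_*B$ gives the inclusion ``$\subseteq$'' in $(*)$. Conversely, a fiber over $\Supp\mu_*B$ is connected and meets $\Supp B$. If it were not contained in $\Supp B$, it would contain a curve on which $B$ has positive degree. This proves $(*)$.

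Now embed $T'$ as an open subset of a normal variety $T''$ that is projective over $T$. Let $M$ be the normalization of the closure of the graph of $T''\dashrightarrow W$, and let $B$ be the pullback of $\Delta$ to $M$. Its pushforward to $T$ is $P$. Apply $(*)$ first to $M\to T$ and then to $M\to T''$. It follows that the preimage of $\Supp P$ in $T''$ is the support of the pushforward of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
\emph{Step 1: contracted divisors.} By generic flatness, a given model maps only finitely many prime divisors of $X^\nu$ to sets of dimension at most $d-2$. This finite set of divisors can only shrink as the model grows. So it is the same for all models $\pi\ge\pi'$, for a suitable $\pi'\colon X\to Y'$. A prime divisor of $Y^\nu$ that is not missed is dominated by a prime divisor of $X^\nu$. Consequently, for $\pi\ge\pi'$, its image in $Y'$ has dimension $d-1$. The same then holds in every intermediate model.

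\emph{Step 2: the choice of $\pi_0$.} Take projective closures of finitely many affine charts covering $Y'$, and a projective variety mapping birationally to all of them. By de Jong's theorem~\cite[Theorem~4.1]{dJ}, the latter is the image of a smooth projective variety $W$ under a generically finite morphism. Put $L':=\KK(W)$. Every prime divisor of the normalization of $Y'$ in $L'$ appears on $W$.

Let $N$ be the space of rational divisors on $W$ modulo numerical equivalence; it has finite dimension~\cite{Kl}. For a model $\pi\colon X\to Y$ and a prime divisor $D\subseteq W$, let $Z_\pi(D)\subseteq Y$ be the center of its valuation, a closed and possibly empty set. Define
$$
N_\pi(x)\ :=\ \operatorname{span}\{[D];\ \pi(x)\notin Z_\pi(D)\}\ \subseteq\ N.
$$
These subspaces grow with $\pi$. For each $r\le\dim N$, the set $\{x;\ \dim N_\pi(x)\ge r\}$ is open in $X$, and it also grows with $\pi$. Since $X$ is noetherian, there is $\pi_0\ge\pi'$ with $N_\pi(x)=N_{\pi_0}(x)$ for all $\pi\ge\pi_0$ and all $x$.

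\emph{Step 3: comparing two models.} Let $\pi_1=\rho\circ\pi_2$ and $x$ be as in the statement, and put $y_i:=\pi_i(x)$. Choose affine neighbourhoods $V_i$ of $y_i$ that avoid the images of the missed divisors and satisfy $\rho(V_2)\subseteq V_1$. Let $T_i$ be the normalization of $V_i$ in $L'$, and $\tau\colon T_2\to T_1$ the induced birational morphism. By Steps~1 and~2, the prime divisors of $T_2$ appear on $T_1$, and those of $T_1$ appear on $W$.

Let $P$ be the sum of the finitely many prime divisors of $T_1$ that do not appear on $T_2$. A component of $P$ has no center on $T_2$: the local ring of such a center would contain the valuation ring and be contained in it, so the component would appear on $T_2$. Hence it has no center on $V_2$ either. Viewing $P$ on $W$, we obtain
$$
[P]\ \in\ N_{\pi_2}(x)\ =\ N_{\pi_1}(x).
$$
So there is a numerically trivial divisor $\Delta=mP+\sum n_iD_i$ on $W$ with $m>0$ and $y_1\notin Z_{\pi_1}(D_i)$ for all $i$. Shrink $V_1$ to an affine neighbourhood of $y_1$ that avoids these centers. Replace $V_2$, $T_1$, $T_2$ and $P$ by their parts over it. Then the part of $\Delta$ that appears on $T_1$ is $mP$.

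No prime divisor of $T_2$ maps into $\Supp P$, because it would be a component of $P$. By Lemma~\ref{lem:pure}, $\tau$ therefore maps $T_2$ into $T_1\setminus\Supp P$. These two normal varieties have the same prime divisors, hence the same regular functions. As $T_2$ is affine, $\tau^{-1}$ is a morphism on $T_1\setminus\Supp P$. So $\tau$ is an open embedding, and $\rho$ is quasi-finite at $y_2$.

Finally, $\rho_*\Of_{Y_2}\subseteq\cA_{\pi_1}$, and $\Of_{Y_1}$ is integrally closed in $\cA_{\pi_1}$. By Zariski's Main Theorem, $\rho$ is a local isomorphism at $y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
We begin with the supplement. Call a model \emph{exact at $x$} if $\Of_{Y,\pi(x)}=R_x$. This property passes to larger models. Suppose that $\pi$ is exact at all points, and write $\pi=\rho\circ\pi_2$ with a larger model $\pi_2$. Then $\rho$ is a local isomorphism on an open neighbourhood of $\pi_2(X)$. Since $Y_2$ is irreducible and separated, it is an open embedding there. So $\pi_2(X)\to\pi(X)$ is an isomorphism. Every invariant morphism to a dc-subset factors through some such $\pi_2(X)$, and thus $X\to\pi(X)$ is a categorical quotient.

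Conversely, let $X\to Q$ be a categorical quotient among dc-subsets. Its image is a dc-subset, so the universal property shows that it is surjective. It therefore has the form $X\to\pi(X)$ for a model $\pi$. All models factor through $Q$, so $\pi$ is exact at all points. This proves the supplement and ``(i)$\Rightarrow$(ii)''.

For ``(ii)$\Rightarrow$(i)'', take $\pi_0$ from Proposition~\ref{prop:unif}. By (ii), for each $x$ there is an admissible $\pi_x\ge\pi_0$ that is exact at $x$. Lemma~\ref{lem:missed} gives $x\in\Omega_{\pi_x}$. For any $x'\in\Omega_{\pi_x}$, choose an admissible $\pi\ge\pi_x$ that is exact at $x'$. Then $x'\in\Omega_\pi$, so Proposition~\ref{prop:unif} shows that $\pi_x$ is already exact at $x'$. Finitely many of the open sets $\Omega_{\pi_x}$ cover $X$. A common upper bound of the corresponding models is exact at all points.

For ``(i)$\Rightarrow$(iii)'', take a model $\pi$ above the given one that is exact at all points. By Lemma~\ref{lem:missed}, $\Omega_\pi=X$. Removing the images of the missed divisors from $Y$ makes $\pi$ almost surjective.

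Finally, assume (iii). Then the admissible models $\pi\ge\pi_0$ with $\Omega_\pi=X$ are cofinal. By Proposition~\ref{prop:unif}, they all have the same local ring at the image of $x$. This ring is $R_x$, and (ii) follows.
\end{proof}

\begin{remark}\label{rem:fact}
For a factorial action, Lemma~\ref{lem:fact}~(i) identifies $R_x$ with the localization of $\Gamma(X,\Of)^G$ at the ideal of $x$. In the setting of Corollary~\ref{cor:fact}, Theorem~\ref{thm:dc} thus says that $X\to Y$ is a categorical quotient among dc-subsets exactly when $\Gamma(Y,\Of)=\Gamma(X,\Of)^G$. This recovers the criterion of~\cite[Theorem~1.1]{ACH} in that category.
\end{remark}

\section{Examples}\label{sec:ex}

Throughout, $G$ is the additive group of $\KK=\mathbb C$. The first two examples have a quotient among dc-subsets but none among constructible spaces. They violate the two topological conditions of Corollary~\ref{cor:fact}, respectively.

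\begin{example}\label{ex:matrices}
As in~\cite[Example~4.1]{ACH}, let $G$ act on $\KK^4$ by
$$
\lambda\cdot(a,b,c,d)=(a+\lambda c,\ b+\lambda d,\ c,\ d).
$$
The invariants are generated by the components of $\pi=(c,d,ad-bc)$. The image $Y\subseteq\KK^3$ is not open, but it contains the closed curve $C=\{(t^2,t^2,t);\ t\in\KK\}$. With $t=ad-bc$, we find
$$
\pi^{-1}(C)\ =\ \{c=d=0\}\ \sqcup\ \{c=d=t^2,\ t(a-b)=1\}.
$$
The associated invariant morphism $\KK^4\to Y(C,2)$ does not factor through $Y$. This contradicts \cite[Theorem~1.1 and Corollary~1.2]{ACH} as stated for constructible spaces. Moreover, $\pi\colon\KK^4\to\KK^3$ is a test morphism, and the component $\{c=d=0\}$ misses the general fiber over $C$. By Theorem~\ref{thm:exist}, there is no quotient among constructible spaces at all.
\end{example}

\begin{example}
Let $G$ act on $\KK^3$ by $\lambda\cdot(u,v,w)=(u,\ v+\lambda u,\ w+2\lambda v+\lambda^2u)$. The generating invariants define a flat surjection $\pi=(u,\ v^2-uw)\colon\KK^3\to\KK^2$. It is submersive, and it is a quotient among dc-subsets. The preimage of the line $u=0$ is a plane, whereas the general fiber over this line consists of two disjoint lines. Again Theorem~\ref{thm:exist}~(iii) fails.
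\end{example}

The next example answers the question raised in~\cite[Example~4.6]{ACH}.

\begin{example}
For $m\ge2$, let $G$ act on $\KK^7$ by fixing $x,y,z$ and adding $\lambda x^{m+1}$, $\lambda y^{m+1}$, $\lambda z^{m+1}$, $\lambda(xyz)^m$ to the other four coordinates. The algebra $R$ of invariants is not finitely generated~\cite{Ro,AC}. It is positively graded, by the weights $1,1,1,m+1,m+1,m+1,3m$. So $\mathfrak m/\mathfrak m^2$ has infinite dimension, where $\mathfrak m\subseteq R$ is the ideal of the origin, and $R_{\mathfrak m}$ is not noetherian. By Lemma~\ref{lem:fact}~(i), a categorical quotient in either category would have $R_{\mathfrak m}$ as its local ring at the image of the origin. Hence neither quotient exists.
\end{example}

Our last example shows that condition (ii) of Theorem~\ref{thm:dc} cannot be checked on the normalization.

\begin{example}
Let $X$ be the spectrum of
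$$
\KK[v+w,\,vw]+u\,\KK[u,v,w]\ \subseteq\ \KK[u,v,w].
$$
This is an affine variety with normalization $\KK^3$. The action $\lambda\cdot(u,v,w)=(u,v,w+\lambda u)$ descends to $X$. On $\KK^3$ it has the quotient $(u,v)\colon\KK^3\to\KK^2$ in both categories.

Let $x\in X$ be the image of the origin. An element of $R_x$ lies in $\KK(u,v)$, and its restriction to $u=0$ is symmetric in $v$ and $w$, hence constant. So the maximal ideal $\mathfrak m$ of $R_x$ lies in the maximal ideal $\mathfrak p$ of $\KK[u,v]_{(u)}$. The invariants $uv^n\in\mathfrak m$ are linearly independent over $\KK$ modulo $\mathfrak p^2$, and hence modulo $\mathfrak m^2$. Thus $R_x$ is not noetherian, and $X$ has no quotient among dc-subsets.
\end{example}

\end{document}
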